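\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\mcw}{{\mc W}_d}
\newcommand{\mcb}{{\mc B}}
\newcommand{\mcf}{{\mc F}}
\newcommand{\mcp}{{\mc P}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NS}{\operatorname{NS}}

\begin{document}

\baselineskip=15.5pt

\title[Picard bundles and symmetric products]{Picard bundles and constant scalar curvature metrics on symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H40, 14H60, 32Q26}


\begin{abstract}
Let $C^{(d)}$ be the $d$-th symmetric product of a compact Riemann surface $C$ of genus $g$, where $d\ge2g-1$. When $g\le1$, every K\"ahler class on $C^{(d)}$ contains a metric of constant scalar curvature. We show that, for every $g\ge2$ and every $d\ge2g-1$, there are curves for which this fails. The reason is that the Picard bundle, although stable for the principal polarisation of the Jacobian, can be unstable for other polarisations. For curves with real multiplication, this happens for infinitely many $d$. In the opposite direction, for any curve and any K\"ahler class on its Jacobian, we prove that the Picard bundle is stable once $d$ exceeds an explicit bound, and we obtain corresponding metrics on $C^{(d)}$.
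\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $C$ be a compact Riemann surface of genus $g\ge2$, with Jacobian $J$ and principal polarisation $\theta$, and let $C^{(d)}$ be its $d$-th symmetric product. For $d\ge2g-1$, the Abel--Jacobi map $a:C^{(d)}\to J$ identifies $C^{(d)}$ with the bundle of lines in the \textit{Picard bundle} $\mcw$, a vector bundle on $J$ of rank $d-g+1$ with $c_1(\mcw)=-\theta$ (see \cite{ma,s} and \cite[Chapter VII]{acgh}). The class $x$ of the divisor $p+C^{(d-1)}$ is ample, and is the first Chern class of the relative hyperplane bundle. Each K\"ahler class $\omega$ on $J$ therefore determines K\"ahler classes
\[x+m\,a^*\omega\qquad(m\ge0)\]
on $C^{(d)}$.

We are concerned with the following question: does every K\"ahler class on $C^{(d)}$ contain a K\"ahler metric of constant scalar curvature (a \textit{cscK metric})? In genus $0$ and $1$ the answer is yes, since $C^{(d)}$ is then either a projective space or a flat unitary projective bundle over an elliptic curve. In higher genus, the answer is known to be no for $d=2$. This follows from the work of Panov and Ross \cite{pr} on surfaces containing a negative curve of genus at least $2$, which extends Ross's examples \cite{ro}. In the range $d\ge2g-1$, the available results point towards existence. Kempf \cite{k} (for $d=2g-1$) and Ein and Lazarsfeld \cite{el} proved that $\mcw$ is $\theta$-stable, so a theorem of Hong \cite{h} provides a cscK metric in $x+m\,a^*\theta$ for large $m$. To our knowledge, no class without a cscK metric has previously been found in this range.

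Our first theorem answers the question negatively throughout the range $g\ge2$, $d\ge2g-1$.

\begin{theorem}\label{th11}
For every $g\ge2$ and every $d\ge2g-1$, there exist a curve $C$ of genus $g$ and an ample class $h$ on $J$ such that, for all sufficiently large integers $m$, the polarised manifold $(C^{(d)},x+m\,a^*h)$ is K-unstable. In particular, $x+m\,a^*h$ contains no cscK metric.
\end{theorem}

The curve in this theorem depends on $d$. One can also fix the curve and let $d$ vary. We say that an abelian variety $A$ has \textit{real multiplication} if $\End(A)\otimes{\mathbb Q}$ contains, as a unital subalgebra, a totally real field of degree $\dim A$.

\begin{theorem}\label{th12}
Suppose that $J$ has a quotient of dimension at least $2$ with real multiplication. Then the conclusion of Theorem \ref{th11} holds for $C$ and infinitely many $d$. More precisely, the set of such $d$ has bounded gaps.
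\end{theorem}

This applies, for instance, to the curve $w^2=z^{2g+1}+1$ for every $g\ge2$ (see Remark \ref{r6}).

We turn next to existence. Both $\omega$ and $\theta$ are represented by flat metrics on $J$. Let $\kappa(\omega)\ge1$ be the ratio of the largest to the smallest eigenvalue of the first metric with respect to the second.

\begin{theorem}\label{th13}
Let $C$ be any curve of genus $g\ge2$ and $\omega$ any K\"ahler class on $J$. If
\[d\ge\max\{2g-1,\ (g-1)(\kappa(\omega)+1)\},\]
then $x+m\,a^*\omega$ contains a cscK metric for all sufficiently large $m$.
\end{theorem}

For a family of curves of genus $2$, we find exactly where existence gives way to non-existence (Theorem \ref{th3} and Remark \ref{r7}). All our results concern large $m$. We do not decide whether every K\"ahler class on $C^{(d)}$, $d\ge 2g-1$, contains a cscK metric when $C$ is very general.

These theorems come from results on the stability of $\mcw$ for arbitrary K\"ahler classes, which are stated in section \ref{statement}. Section \ref{line} contains a criterion for instability, and section \ref{stab} the proof of stability for large $d$. The criterion is applied to curves on abelian surfaces in section \ref{surf} and to curves with real multiplication in section \ref{real}. We deduce Theorems \ref{th11}--\ref{th13} in section \ref{metric}.

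Throughout, we work over ${\mathbb C}$, assume that $g\ge2$ and $d\ge2g-1$, and put $r:=d-g+1$. Stability of a sheaf always means slope-stability. We fix an Abel--Jacobi embedding $C\subset J$, and use $\theta$ to identify $J$ with its dual.

\section{Statement of results on change of polarisation}\label{statement}

Here we list our results on Picard bundles and explain how they and their proofs relate to earlier work.

\begin{theorem}\label{th1}\mbox{}
\begin{itemize}
\item[(i)] For every $g\ge2$ and $d\ge2g-1$, there exist a curve $C$ of genus $g$ and an ample class $h$ on $J$ such that $\mcw$ is not $h$-semistable.
\item[(ii)] Suppose that $J$ has a quotient of dimension at least $2$ with real multiplication. Then the set of $d$ for which such a class $h$ exists is infinite and has bounded gaps.
\end{itemize}
\end{theorem}

This may be compared with a recent theorem of Wang and Wen \cite{ww}. On moduli spaces of principal bundles, they show that the analogous sheaves attached to certain representations with trivial central character are stable for every polarisation.

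\begin{theorem}\label{th2}
Let $\omega$ be a K\"ahler class on $J$. If $d-g+1\ge(g-1)\kappa(\omega)$, then $\mcw$ is $\omega$-stable.
\end{theorem}

The case $\omega=\theta$ is the theorem of \cite{k,el}. When $J$ has Picard number $1$, that case implies stability for all $\omega$, so Theorem \ref{th2} is new only for higher Picard number.

For the last statement, recall that a real $(1,1)$-class on $J$ can be regarded as an endomorphism of $T_0J$ which is self-adjoint for $\theta$ (see section \ref{line}).

\begin{theorem}\label{th3}
Suppose that $g=2$, that $J$ has Picard number $2$, and that $\NS(J)$ contains a class whose endomorphism has trace $d$ and determinant $d-2$. Let $\lambda>\lambda'$ be the eigenvalues of this endomorphism and $v,v'$ corresponding unit eigenvectors. For a K\"ahler class $\omega$, regarded as a Hermitian form, put
\[\rho(\omega):=\frac{\omega(v',v')}{\omega(v,v)},\qquad \rho_d:=\frac{\lambda(\lambda-1)}{\lambda'(1-\lambda')}.\]
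Then $\mcw$ is $\omega$-stable (respectively, semistable) if and only if $\rho_d^{-1}<\rho(\omega)<\rho_d$ (respectively, $\rho_d^{-1}\le\rho(\omega)\le\rho_d$).
\end{theorem}

Such curves exist for all $d\ge3$ (Remark \ref{r5}).

Our destabilising subsheaves are spanned by theta functions restricted to $C$. The idea of using Mukai's transforms \cite{mu} of line bundles on $J$ to produce unexpected sections on $C$ goes back to Raynaud \cite{ra}. In genus $2$, the resulting exact sequence is an instance of the presentations by semi-homogeneous sheaves studied by Mukai and by Yanagida and Yoshioka \cite{yy}. For Theorem \ref{th2}, the main tool is Berndtsson's curvature inequality \cite{b1,b2}, applied to a metric of the type called geodesic-Einstein in \cite{flw}. Curvature formulae for $L^2$-metrics on Picard bundles were obtained earlier in \cite{tw}.

\section{Picard bundles and line bundles on the Jacobian}\label{line}

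The class $\theta$ defines a Hermitian inner product $\langle\ ,\ \rangle$ on $T_0J$. For a self-adjoint endomorphism $A$ of $T_0J$, we write $[A]$ for the real $(1,1)$-class corresponding to the Hermitian form $\langle A\,\cdot\,,\cdot\,\rangle$. Thus $\theta=[I]$, and $[A]$ is K\"ahler if and only if $A>0$. The class $[A]$ is integral (respectively, rational) if and only if $A$ belongs to $\End(J)$ (respectively, $\End(J)\otimes{\mathbb Q}$) \cite[Section 5.2]{bl}. By Poincar\'e's formula,
\begin{equation}\label{eq1}
[A]\cdot C=\tr A,\qquad [A]^g=g!\det A.
\end{equation}
For a K\"ahler class $\omega=[\Omega]$, we normalise degrees by
\begin{equation}\label{eq2}
\deg_\omega[A]:=g\,\frac{[A]\cdot\omega^{g-1}}{\omega^g}=\tr(\Omega^{-1}A),
\end{equation}
and we write $\mu_\omega$ for the corresponding slope.

Let $\mcp$ be the normalised Poincar\'e bundle on $J\times J$. For a line bundle $L$ of degree $d$ on $C$, we have
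\[\mcw=p_{2*}(p_1^*L\otimes\mcp|_{C\times J}),\qquad \mu_\omega(\mcw)=-\frac{\tr\Omega^{-1}}r.\]
Changing $L$ replaces $\mcw$ by a translate, which has no effect on stability. For an ample line bundle $\mcb$ on $J$ of class $[B]$, we define
\[\widehat{\mcb}:=p_{2*}(p_1^*\mcb\otimes\mcp).\]
This is a vector bundle of rank $\det B$, with fibres $H^0(J,\mcb\otimes\xi)$ for $\xi\in\pic^0(J)$.

\begin{lemma}\label{l1}
For every K\"ahler class $\omega=[\Omega]$, the bundle $\widehat\mcb$ is $\omega$-semistable and
\[\mu_\omega(\widehat\mcb)=-\tr(\Omega^{-1}B^{-1}).\]
\end{lemma}

\begin{proof}
The isogeny $\phi:J\to J$ associated with $\mcb$ has differential $B$. By \cite[Proposition 3.11]{mu}, $\phi^*\widehat\mcb$ is a direct sum of copies of $\mcb^{-1}$. It is therefore $\phi^*\omega$-semistable, and so $\widehat\mcb$ is $\omega$-semistable. If $c_1(\widehat\mcb)=(\det B)[D]$, the same isomorphism gives $BDB=-B$. Hence $D=-B^{-1}$, and we apply \eqref{eq2}.
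\end{proof}

\begin{proposition}\label{prop1}
Suppose that $J$ has an ample line bundle $\mcb$ of class $[B]$ such that $\tr B=d$ and the largest eigenvalue $\lambda$ of $B$ satisfies $\lambda>d-g+1$. Then there is an ample class $h$ such that $\mcw$ is not $h$-semistable.
\end{proposition}

\begin{proof}
By \eqref{eq1}, we may take $L=\mcb|_C$. Restriction of sections defines a homomorphism
\begin{equation}\label{eq3}
\widehat\mcb\lra\mcw.
\end{equation}
A general translate of a divisor in $|\mcb|$ does not contain $C$, and it belongs to $|\mcb\otimes\xi|$ for some $\xi\in\pic^0(J)$. So \eqref{eq3} is non-zero on the fibre at $\xi$.

As $n\to\infty$, the ratio $\tr B^{n-1}/\tr B^n$ tends to $1/\lambda$, which is less than $1/r$. Fix $n$ with $\tr B^{n-1}<(\tr B^n)/r$. The class $\omega=[B^{-n}]$ is K\"ahler and rational, and Lemma \ref{l1} gives
\[\mu_\omega(\widehat\mcb)=-\tr B^{n-1}>-\frac{\tr B^n}r=\mu_\omega(\mcw).\]
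Since $\widehat\mcb$ is $\omega$-semistable, the image of \eqref{eq3} has slope at least $\mu_\omega(\widehat\mcb)$, and so destabilises $\mcw$. Take $h$ to be an integral positive multiple of $\omega$.
\end{proof}

\section{Picard bundles of large degree}\label{stab}

This section contains the proof of Theorem \ref{th2}. Let $\mcf\subset\mcw$ be a saturated subsheaf of rank $k$, with $0<k<r$, and write $c_1(\mcf)=-[H]$. We need two lower bounds for $H$. The first uses the integrality of $[H]$.

\begin{lemma}\label{l2}
The class $[H]$ is ample. Consequently $\tr H\ge g$, with equality only if $H=I$.
\end{lemma}

\begin{proof}
For $p\in C$, put $\mcp_p:=\mcp|_{\{p\}\times J}$. Evaluation at $p$ gives a homomorphism $\mcw\to\mcp_p$. At a general point of $J$, the fibre of $\mcf$ is a $k$-dimensional space of sections of a line bundle on $C$. Hence, for general $p_1,\ldots,p_k\in C$, the homomorphism $\mcf\to\bigoplus_i\mcp_{p_i}$ is generically bijective. Fix general $p_2,\ldots,p_k$ and put
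\[M:=(\det\mcf)^{-1}\otimes\mcp_{p_2}\otimes\cdots\otimes\mcp_{p_k}.\]
Taking determinants, we find that $H^0(J,M\otimes\mcp_p)\ne0$ for all but finitely many $p\in C$. In particular, $H\ge0$.

Let $A\subset J$ be the abelian subvariety with tangent space $\ker H$. A line bundle of class $[H]$ with a non-zero section is trivial on $A$ \cite[Section 3.3]{bl}. So $\mcp_p|_A$ is independent of $p$, that is, the surjection $J\to\pic^0(A)$ is constant on $C$. Since differences of points of $C$ generate $J$, this forces $A=0$. Thus $H>0$.

Now $\det H=\chi(M)$ is a positive integer, and the last assertion follows from the inequality of arithmetic and geometric means.
\end{proof}

For the second bound, we recall Berndtsson's inequality (\cite[Theorem 1.1]{b2}; see also \cite{b1}). Let $\Delta$ be a disc with coordinate $t$, and let ${\mc M}$ be a Hermitian line bundle on $C\times\Delta$ whose Chern form is locally
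\[\tfrac i2\left(f_{11}\,dz\wedge d\bar z+f_{12}\,dz\wedge d\bar t+\bar f_{12}\,dt\wedge d\bar z+f_{22}\,dt\wedge d\bar t\,\right),\qquad f_{11}>0.\]
Give $p_{2*}(p_1^*K_C\otimes{\mc M})$ its $L^2$-metric $\|u\|^2=\int_C|u|^2$, and write its curvature $\Theta$ as $\frac i{2\pi}\Theta=\frac i2R\,dt\wedge d\bar t$. Then
\begin{equation}\label{eq4}
\langle Ru,u\rangle\ \ge\ \int_C\left(f_{22}-\frac{|f_{12}|^2}{f_{11}}\right)|u|^2.
\end{equation}

\begin{lemma}\label{l3}
Put $e:=d-2g+2$. Then $H\ge\left(1-\frac{r-k}e\right)I$.
\end{lemma}

\begin{proof}
Let $\omega=[\Omega]$ be any K\"ahler class. Choose linear coordinates $t_1,\ldots,t_g$ on $J$ in which the flat representative of $\omega$ is $\frac i2\sum dt_j\wedge d\bar t_j$. Give $\mcp$ a metric with translation-invariant Chern form. This form is non-degenerate and vanishes on both factors of $J\times J$, so its restriction to $C\times J$ is
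\[\eta=\tfrac i2\sum_j(\alpha_j\wedge d\bar t_j+dt_j\wedge\bar\alpha_j)\]
for some basis $\alpha_1,\ldots,\alpha_g$ of $H^0(C,K_C)$. Put
\[\sigma:=\tfrac i2\sum_j\alpha_j\wedge\bar\alpha_j,\qquad s:=\int_C\sigma.\]
Since $K_C$ is generated, $\sigma$ is everywhere positive. By Grothendieck--Riemann--Roch, $\theta=-c_1(\mcw)$ is represented by
\[-\tfrac12\,p_{2*}(\eta\wedge\eta)=\tfrac i2\sum_{j,l}\left(\int_C\tfrac i2\alpha_j\wedge\bar\alpha_l\right)dt_l\wedge d\bar t_j.\]
Taking the trace with respect to $\omega$, we get $s=\deg_\omega\theta=\tr\Omega^{-1}$.

The line bundle $L\otimes K_C^{-1}$ has degree $e>0$, so it has a metric with Chern form $(e/s)\sigma$. We apply \eqref{eq4} to
\[{\mc M}=p_1^*(L\otimes K_C^{-1})\otimes\mcp|_{C\times J}\]
in each of the directions $t_j$. If $\alpha_j=a_j\,dz$ locally, then $f_{11}=(e/s)\sum_l|a_l|^2$, $f_{12}=a_j$ and $f_{22}=0$. Let $R_j$ be the corresponding curvature endomorphism of $\mcw$. Adding the $g$ inequalities, we see that the mean curvature $T:=\sum_jR_j$ satisfies
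\begin{equation}\label{eq5}
T\ge-\frac se\operatorname{Id}
\end{equation}
at every point of $J$.

Let $\Pi$ be the orthogonal projection onto $\mcf$, defined where $\mcf$ is a subbundle. By the Chern--Weil formula, $\deg_\omega\mcw$ is the average of $\tr T$ over $J$, while $\deg_\omega\mcf$ is at most the average of $\tr(\Pi T)$ \cite[Chapter V, Section 8]{ko}. Subtracting and using \eqref{eq5}, we obtain
\[\tr(\Omega^{-1}(H-I))=\deg_\omega\mcw-\deg_\omega\mcf\ge-\frac{r-k}e\tr\Omega^{-1}.\]
This holds for every $\Omega>0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Write $\omega=[\Omega]$ and $\Gamma:=\Omega^{-1}$, and let $\gamma$ be the smallest eigenvalue of $\Gamma$. Then $\tr\Gamma\le g\gamma\kappa(\omega)$. If $\mcw$ is not $\omega$-stable, there is a subsheaf $\mcf$ as above with
\begin{equation}\label{eq6}
\tr(\Gamma H)\le\frac kr\tr\Gamma.
\end{equation}
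In particular $H\ne I$. Put $\epsilon:=(r-k)/e>0$ and $N:=H-(1-\epsilon)I$. We have $N\ge0$ by Lemma \ref{l3} and $\tr N>g\epsilon$ by Lemma \ref{l2}. Hence
\[\tr(\Gamma N)\ge\gamma\tr N>g\gamma\epsilon.\]
On the other hand, since $r-e=g-1$, \eqref{eq6} gives
\[\tr(\Gamma N)\le\left(\epsilon-\frac{r-k}r\right)\tr\Gamma=\epsilon\,\frac{g-1}r\tr\Gamma\le g\gamma\epsilon\,\frac{(g-1)\kappa(\omega)}r.\]
So $r<(g-1)\kappa(\omega)$, contrary to the hypothesis.
\end{proof}

\section{Picard bundles of curves on abelian surfaces}\label{surf}

We now prove Theorems \ref{th1}(i) and \ref{th3}. The curves we need are supplied by the following lemma.

\begin{lemma}\label{l4}
There exist an abelian surface $S$ of Picard number $2$, a smooth irreducible curve $C\subset S$ of genus $g$ and a class $\nu\in\NS(S)$ such that
\[\nu\cdot C=d-g,\qquad\nu^2=-2.\]
\end{lemma}

\begin{proof}
Let $U$ be the hyperbolic plane, and let $e_i,f_i$ ($i=1,2,3$) be standard bases of the summands of $U^3$. Put
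\[\ell:=e_1+(g-1)f_1,\qquad\nu:=(d-g)f_1+e_2-f_2.\]
Then $\ell^2=2g-2$, $\ell\cdot\nu=d-g$ and $\nu^2=-2$. The coefficients of $e_1$ and $e_2$ show that $\ell$ and $\nu$ span a primitive sublattice. It has signature $(1,1)$ and determinant $-(d-g)^2-4(g-1)\le-5$. Every primitive sublattice of $U^3$ of signature $(1,1)$ is the N\'eron--Severi lattice of an abelian surface $S$ \cite[Corollary 1.9]{mo}. After replacing $(\ell,\nu)$ by $(-\ell,-\nu)$ if necessary, $\ell$ is ample, and it has type $(1,g-1)$.

A line bundle of type $(1,n)$ on an abelian surface has a smooth member, unless there is an elliptic curve $E$ on which it has degree $1$ (see \cite[Section 10.1]{bl} for $n\ge2$ and \cite[Corollary 11.8.2]{bl} for $n=1$). In the exceptional case, $E$ and $\ell$ would span a unimodular sublattice of $\NS(S)$ of rank $2$, which is impossible. So $\ell$ is the class of a smooth curve $C$. This curve is connected because it is ample, and has genus $g$ by adjunction.
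\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
Take $C\subset S$ and $\nu$ as in Lemma \ref{l4}. After a translation, the inclusion $C\subset S$ extends to a homomorphism $q:J\to S$. Write $q^*\nu=[N]$. The endomorphism $N$ has rank at most $2$, so its eigenvalues are $n$, $n'$ and $g-2$ zeros, for some real numbers $n\ge n'$. By \eqref{eq1},
\[n+n'=\nu\cdot C=d-g.\]
The addition map $C\times C\to J$ has degree $2$ onto its image $W_2$, whose class is $\theta^{g-2}/(g-2)!$. The addition map $C\times C\to S$ has degree $C^2=2g-2$. Therefore
\[nn'=\frac{[N]^2}2\cdot\frac{\theta^{g-2}}{(g-2)!}=\frac12\,(q^*\nu)^2\cdot W_2=\frac14(2g-2)\,\nu^2=-(g-1).\]
So $n$ and $n'$ are the roots of $X^2-(d-g)X-(g-1)$. This polynomial is negative at $0$ and takes the value $d-2g+2>0$ at $-1$. Hence $-1<n'<0<n$.

It follows that $B:=I+N$ is positive definite, so $[B]=\theta+q^*\nu$ is the class of an ample line bundle. We have $\tr B=d$, and the largest eigenvalue of $B$ is
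\[1+n=1+(d-g)-n'>d-g+1.\]
Now apply Proposition \ref{prop1}.
\end{proof}

\begin{remark}\label{r5}
In this proof, $\det B=(1+n)(1+n')=d-2g+2$. If $g=2$, then $q$ is an isogeny, so $J$ has Picard number $2$ and $C$ satisfies the hypotheses of Theorem \ref{th3}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\mcb$ be a line bundle whose class $[B]$ is the one in the statement. The polynomial $X^2-dX+d-2$ is positive at $0$ and equals $-1$ at $1$. So $0<\lambda'<1$ and $\lambda>d-1\ge2$. In particular, $\mcb$ is ample and $\rho_d>1$.

The line bundle $\mcb(-C)$ has class $[B-I]$, and $\det(B-I)=-1$. Hence, for every $\xi\in\pic^0(J)$, the only non-zero cohomology group of $\mcb(-C)\otimes\xi$ is $H^1$, and this has dimension $1$. The sequence $0\to\mcb(-C)\to\mcb\to\mcb|_C\to0$ therefore gives an exact sequence
\begin{equation}\label{eq7}
0\lra\widehat\mcb\lra\mcw\lra{\mc Q}\lra0,
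\end{equation}
where ${\mc Q}$ is a line bundle.

Since $\NS(J)\otimes{\mathbb R}$ is spanned by $[I]$ and $[B]$, all its elements are diagonal in the basis $v,v'$. Put $\rho:=\rho(\omega)$. By \eqref{eq2}, up to a positive factor depending only on $\omega$, the class with diagonal entries $y,y'$ has degree $\rho y+y'$. Omitting this factor, and using Lemma \ref{l1} and $\lambda+\lambda'=d$, we find
\[\mu_\omega(\widehat\mcb)-\mu_\omega(\mcw)=\frac{\rho+1}{d-1}-\frac\rho\lambda-\frac1{\lambda'}=\frac{1-\lambda'}{(d-1)\lambda}\,(\rho-\rho_d).\]
So $\mcw$ is not semistable if $\rho>\rho_d$. If $\rho=\rho_d$, then \eqref{eq7} is an extension of semistable bundles of the same slope, and $\mcw$ is semistable but not stable. Replacing $B$ by $dI-B$ interchanges $v$ and $v'$, and gives the same conclusions for $\rho<\rho_d^{-1}$ and $\rho=\rho_d^{-1}$ respectively.

Finally, let $\mcf\subset\mcw$ be a non-zero subsheaf of smaller rank. With the same normalisation, $\mu_\omega(\mcw)-\mu_\omega(\mcf)$ is an affine function of $\rho$. It is non-negative at $\rho_d^{-1}$ and at $\rho_d$, and it is positive at $\rho(\theta)=1$ by Theorem \ref{th2}. So it is positive for $\rho_d^{-1}<\rho<\rho_d$.
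\end{proof}

\section{Picard bundles and real multiplication}\label{real}

For Theorem \ref{th1}(ii), let $q:J\to A$ be a surjective homomorphism with $n:=\dim A\ge2$, and let $F\subset\End(A)\otimes{\mathbb Q}$ be a totally real field of degree $n$.

\begin{lemma}\label{l5}
There exist linearly independent unit vectors $v_1,\ldots,v_n\in T_0J$ and a lattice $\Lambda\subset{\mathbb R}^n$ with the following properties, where $P_i$ denotes the orthogonal projection onto ${\mathbb C}v_i$:
\begin{itemize}
\item[(i)] the class $[\sum t_iP_i]$ is integral for all $(t_1,\ldots,t_n)\in\Lambda$;
\item[(ii)] the first coordinate axis has dense image in ${\mathbb R}^n/\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau_1,\ldots,\tau_n$ be the real embeddings of $F$. The $F$-vector space $H_1(A,{\mathbb Q})$ has dimension $2$, so
\[T_0A=H_1(A,{\mathbb R})=\bigoplus_iV_i,\qquad V_i:=H_1(A,{\mathbb Q})\otimes_{F,\tau_i}{\mathbb R}.\]
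Since $F$ acts ${\mathbb C}$-linearly, each $V_i$ is a complex line. Choose a non-zero alternating $F$-bilinear form $\psi$ on $H_1(A,{\mathbb Q})$. For $y\in F$, the rational alternating form $\operatorname{Tr}_{F/{\mathbb Q}}(y\psi)$ equals $\sum\tau_i(y)\psi_i$, where $\psi_i$ is the pullback of a non-zero alternating form on $V_i$. Thus $\psi_i$ has type $(1,1)$, and the associated Hermitian form has rank $1$. Since $q$ is surjective, $q^*\psi_i=[c_iP_i]$ for some non-zero real numbers $c_i$ and linearly independent unit vectors $v_i$.

Choose a non-zero ideal ${\mathfrak a}$ of the ring of integers of $F$ such that $\operatorname{Tr}_{F/{\mathbb Q}}(y\psi)$ is integral for all $y\in{\mathfrak a}$, and put
\[\Lambda:=\{(c_1\tau_1(y),\ldots,c_n\tau_n(y))\mid y\in{\mathfrak a}\}.\]
Then (i) holds. Every vector of the dual lattice has the form $(c_i^{-1}\tau_i(y'))_i$ with $y'\in F$. So no non-zero vector of the dual lattice has first coordinate $0$, and (ii) follows from Kronecker's theorem.
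\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
Let $Y$ be the image in ${\mathbb R}^n/\Lambda$ of the open box $(-1,0)\times(0,1/n)^{n-1}$. By Lemma \ref{l5}(ii), the translates of $Y$ along the first axis cover the torus, and by compactness finitely many of them do. Hence there is a number $l>0$ such that every real interval of length $l$ contains a number $s$ for which $(s,0,\ldots,0)$ maps into $Y$. For any such $s$, there exists $(t_1,\ldots,t_n)\in\Lambda$ with
\[s<t_1<s+1,\qquad-\tfrac1n<t_i<0\quad(2\le i\le n).\]
Suppose that $s\ge g$, and put $B:=I+\sum t_iP_i$. Then $[B]$ is integral and $B\ge\frac1nI$, so $[B]$ is ample. The integer $d:=\tr B=g+\sum t_i$ satisfies $|d-g-s|<1$; in particular $d\ge2g-1$. For $i\ge2$, we have $t_i<0$ and $|\langle v_i,v_1\rangle|<1$. Since $n\ge2$, this gives
\[\langle Bv_1,v_1\rangle=1+t_1+\sum_{i\ge2}t_i|\langle v_i,v_1\rangle|^2>1+\sum_{i\ge1}t_i=d-g+1.\]
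So Proposition \ref{prop1} applies. The values of $d$ obtained in this way are unbounded and have gaps at most $l+2$.
\end{proof}

\begin{remark}\label{r6}
Let $C$ be the curve $w^2=z^{2g+1}+1$ and $\zeta$ a primitive $(2g+1)$-th root of unity. The automorphism $z\mapsto\zeta z$ acts on $H^1(C,{\mathbb C})$ with eigenvalues $\zeta,\ldots,\zeta^{2g}$. So $J$ has a quotient of dimension $\varphi(2g+1)/2\ge2$ with real multiplication by ${\mathbb Q}(\zeta+\zeta^{-1})$. The hypothesis of Theorem \ref{th1}(ii) also holds for the modular curve $X_0(N)$ whenever there is a newform of weight $2$ on $\Gamma_0(N)$ with an irrational Fourier coefficient. If it holds for one curve, then it holds for all coverings of that curve.
\end{remark}

\section{Metrics on symmetric products}\label{metric}

To pass from $\mcw$ to $C^{(d)}$, we use two known theorems. Let $E$ be a holomorphic vector bundle on a compact K\"ahler manifold $Z$, let $\pi:{\mathbb P}(E)\to Z$ be its bundle of lines, and let $\chi:=c_1({\mc O}_{{\mathbb P}(E)}(1))$.

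\begin{theorem}\label{th4}\mbox{}
\begin{itemize}
\item[(i)] {\em(Ross--Thomas)} Suppose that $h$ is an ample class on $Z$ and that $E$ is not $h$-semistable. Then, for all sufficiently large integers $m$, $({\mathbb P}(E),\chi+m\,\pi^*h)$ is K-unstable and $\chi+m\,\pi^*h$ contains no cscK metric.
\item[(ii)] {\em(Hong)} Suppose that the K\"ahler class $\omega$ on $Z$ contains a cscK metric, that no non-zero holomorphic vector field on $Z$ has a zero, and that $E$ is $\omega$-stable. Then $\chi+m\,\pi^*\omega$ contains a cscK metric for all sufficiently large $m$.
\end{itemize}
\end{theorem}

For (i), see \cite[Theorems 4.2 and 5.12]{rt}; the fact that a cscK metric implies K-semistability is proved in \cite{d}. Part (ii) is the main theorem of \cite{h}, where $E$ is assumed to be simple and Hermite--Einstein. Stable bundles have both properties, the second by \cite{uy}.

\begin{proof}[Proof of Theorems \ref{th11}, \ref{th12} and \ref{th13}]
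We have $C^{(d)}={\mathbb P}(\mcw)$, with $\pi=a$ and $\chi=x$. Theorems \ref{th11} and \ref{th12} follow from Theorem \ref{th1} and Theorem \ref{th4}(i). Every K\"ahler class on $J$ contains a flat metric, and all holomorphic vector fields on $J$ are constant. So Theorem \ref{th13} follows from Theorem \ref{th2} and Theorem \ref{th4}(ii).
\end{proof}

\begin{remark}\label{r7}
Let $C$ be as in Theorem \ref{th3}, let $h$ be an ample class on $J$, and let $m$ be large. The same argument shows that $x+m\,a^*h$ contains a cscK metric if $\rho_d^{-1}<\rho(h)<\rho_d$, and contains none if $\rho(h)$ lies outside the closure of this interval. For example, suppose that $g=2$ and $\End(J)={\mathbb Z}[\frac{1+\sqrt5}2]$. The unit $\frac{3+\sqrt5}2$ has trace $3$ and determinant $1$, so this applies to the threefold $C^{(3)}$, and the interval is
\[9-4\sqrt5<\rho(h)<9+4\sqrt5.\]
\end{remark}

\end{document}
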